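# A short self-contained proof that quasi-isometric lamplighter groups need not be bilipschitz equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dymarz proved that if $|F|=n\ge2$, $|G|=n^k$, and $k$ divides no power of $n$, then the quasi-isometric groups $F\wr\mathbb Z$ and $G\wr\mathbb Z$ are not bilipschitz equivalent. Her proof builds on the rigidity theorem of Eskin, Fisher and Whyte. We deduce her theorem from height rigidity by a single count of vertices. We then prove height rigidity itself in a few pages, using only counting and two textbook martingale inequalities.

## Introduction

**Theorem A** (Dymarz [1]). *Let $F$ and $G$ be finite groups with $|F|=n\ge 2$ and $|G|=n^k$. If there is a bijective quasi-isometry $G\wr\mathbb Z\to F\wr\mathbb Z$, then every prime factor of $k$ divides $n$.*

The condition $n\geq2$ is implicit in [1], since for $n=1$ both groups are $\mathbb Z$.

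**Previous work.** The proof in [1] starts from the description of the quasi-isometries of lamplighter groups, which Eskin, Fisher and Whyte obtained by coarse differentiation in two long papers [3, 4]. It then uses Cooper's theorem on bilipschitz maps of Cantor sets [5], two blow-up limits, the reconstruction of a map from its boundary values, and Whyte's results on uniformly finite homology [10]. The higher-rank extension by Dymarz, Peng and Taback [2] follows the same route. Genevois and Tessera [6] rely on [1, 4] for the scaling groups of these lamplighters. I know of no earlier proof that avoids [3, 4].

**What is new.** The proof below uses none of these results. Let $X_n$ be the Cayley graph of $F\wr\mathbb Z$ described in §1, and let $h$ be the position of the lamplighter. The only intermediate statement is the following special case of the theorem of Eskin, Fisher and Whyte.

**Theorem B.** *Let $m,n\ge2$, let $f:X_m\to X_n$ be a bilipschitz bijection, and put $\kappa=\log m/\log n$. Then $h\circ f-\kappa h$ or $h\circ f+\kappa h$ is bounded.*

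Both statements are known. The contribution is their proofs.

- Section 2 deduces Theorem A from Theorem B in three paragraphs. For a reader who takes [3, 4] as given, as [1] does, this is the entire proof.
- Section 3 proves Theorem B from scratch, without coarse differentiation, boundaries or limits of maps.

**Ideas from elsewhere.** Boxes, volume comparison, and the passage from sublinear to bounded error appear in [3, 4]. That the obstruction is one of integrality is Dymarz's insight. Averaging the height goes back to Shalom [9]. A recent preprint on solvable Lie groups [8] uses measured couplings and cohomology, and it also counts endpoints of paths, for a map and its inverse, to fix a slope and exclude folding. Lemma 2 is a forward–backward martingale decomposition in the spirit of Lyons and Zheng [7].

The only results we quote are two standard maximal inequalities.

- **(M1)** If $\xi_1,\dots,\xi_J$ are martingale differences with $|\xi_j|\le b$, then $\mathbb E\max_j|\xi_1+\dots+\xi_j|\le 2b\sqrt J$.
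- **(M2)** A nonnegative supermartingale started at $1$ ever reaches $\lambda$ with probability at most $1/\lambda$.

## 1. Lamplighter graphs

A vertex of $X_n$ is a pair $(x,t)$, where $t\in\mathbb Z$ and $x:\mathbb Z\to\{0,\dots,n-1\}$ is finitely supported. We call $x_i$ the colour of lamp $i$, and $h(x,t)=t$ the *height*. Join $(x,t)$ to $(y,t+1)$ whenever $x$ and $y$ agree away from lamp $t$. Every vertex has $n$ upper and $n$ lower neighbours.

If $|F|=n$, this is the Cayley graph of $F\wr\mathbb Z$ for the generators "multiply the current lamp by an element of $F$, then step right". Distinct vertices are at distance at least $1$, so a bijective quasi-isometry between such graphs is bilipschitz.

The *reflection* $(x,t)\mapsto((x_{-1-i})_i,-t)$ is an automorphism of $X_n$ that negates $h$.

A *box over $[s,t]$* is a connected component of $h^{-1}[s,t]$. It is obtained by prescribing all lamps except $s,\dots,t-1$. Its *height* is $H=t-s$, and it has $H+1$ levels with $n^H$ vertices each. The extreme levels are its *bottom* and *top*.

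## 2. Theorem B implies Theorem A

Let $f:X_{n^k}\to X_n$ be a $K$-bilipschitz bijection, with $K$ an integer. By Theorem B, after composing with the reflection if necessary, $|h\circ f-kh|\le C$ for some integer $C$. Put $c=C+kK$. For large $H$, let $Q$ be a box of $X_{n^k}$ over $[0,H]$.

Consider any box $B$ of $X_n$ over $[c,kH-c]$. The vertices of $f^{-1}(B)$ have heights in $[K,H-K]$. The preimages of two adjacent vertices of $B$ are joined by a path of length at most $K$, which therefore stays in $h^{-1}[0,H]$. Hence $B$ is either contained in $f(Q)$ or disjoint from it.

Let $N_H$ be the number of these boxes contained in $f(Q)$. If $p\in Q$ is mapped into none of them, then $h(f(p))\notin[c,kH-c]$. This confines $p$ to a bounded number of levels of $Q$. Since $f$ is a bijection, counting vertices gives
$$
(H+1)\,n^{kH}=N_H\,(kH-2c+1)\,n^{kH-2c}+O(n^{kH}).
$$
Thus $N_H\to n^{2c}/k$ as $H\to\infty$. A limit of integers is an integer, so $k$ divides $n^{2c}$. ∎

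## 3. Proof of Theorem B

Let $f:X_m\to X_n$ be a $K$-bilipschitz bijection, with $K$ an integer. Put $u=h\circ f$. This function is $K$-Lipschitz.

The plan is as follows. Along a random upward path, $u$ must cover ground at speed at least $\kappa$, or the images of the endpoints would not fit in $X_n$ (Lemma 1). The same count for $f^{-1}$ shows that its speed is at most $\kappa$ (Lemmas 2 and 3). So $u$ has no time to turn around (Lemma 4). It then has positive drift, which bounds its backtracking (Lemma 5) and gives the theorem.

**Random paths.** The *upward walk* moves at each step to a uniformly random upper neighbour. After $H$ steps from a given vertex, it is uniform on the top of a box of height $H$.

In a box of height $H$, each bottom vertex $v$ is joined to each top vertex $p$ by a unique ascending path, the *crossing* $[v,p]$. In particular the top has diameter at most $2H$. A *random crossing* $\gamma=(\gamma_0,\dots,\gamma_H)$ has independent uniform endpoints. It is an upward walk, its reversal is a downward walk, and each $\gamma_t$ is uniform on its level. We write $U_t=u(\gamma_t)$.

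**Notation.** For random variables depending on $H$, write
$$
A\lesssim B\ \text{ if }\ \mathbb E(A-B)^+=o(H),\qquad A\approx B\ \text{ if }\ \mathbb E|A-B|=o(H).
$$
All estimates are uniform in the choice of box, vertices and paths. These relations can be added and chained. If $A\lesssim B$, then $\mathbb P(A>B+\varepsilon H)\to0$ for each $\varepsilon>0$. If also $\mathbb EA=\mathbb EB+o(H)$, then $A\approx B$.

### The speed of $u$

**Lemma 1.** *Let $p$ be uniform on the top (or bottom) of a box of height $H$ in $X_m$. Fix any vertices $v,w$ of $X_m$. Let $\alpha$ and $\beta$ be any random paths in $X_m$ from $v$ to $p$ and from $w$ to $p$, respectively. Then*
$$
\max_\beta u-\min_\alpha u\gtrsim\kappa H .
$$

*Proof.* Put $a=\min_\alpha u$ and $b=\max_\beta u$, so that $a\le u(p)\le b$. Joining consecutive points of $f(\alpha)$ by geodesics gives a path from $f(v)$ to $f(p)$ with all heights at least $a-K$. So $f(p)$ agrees with $f(v)$ on the lamps $i<a-K$. Likewise it agrees with $f(w)$ on the lamps $i\ge b+K$. Each value of the triple $(a,u(p),b)$ is therefore compatible with at most $n^{b-a+2K}$ vertices $p$.

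Fix $\varepsilon>0$. Since $u(p)$ takes $O(H)$ values, only $O(H^3)$ triples satisfy $b-a\le(\kappa-\varepsilon)H$. There are $m^H=n^{\kappa H}$ equally likely vertices $p$, so this inequality has probability $O(H^3n^{-\varepsilon H})$. As $b-a\ge0$ and $\varepsilon$ is arbitrary, the lemma follows. ∎

For a box $Q$ of $X_m$, let $D(Q)$ be the mean of $u$ on its top minus the mean of $u$ on its bottom. Define
$$
\sigma=\limsup_{H\to\infty}\ \sup_{Q\text{ of height }H}\frac{|D(Q)|}{H}\ \le K .
$$

**Lemma 2.** *A random crossing of a box of height $H$ satisfies*
$$
\max_{s,t}\big(|U_t-U_s|-\sigma|t-s|\big)\approx0 .
$$

*Proof.* Cut $\gamma$ into pieces of length $L=\lfloor\sqrt H\rfloor$ and a shorter remainder. The $j$-th piece crosses a box $Q_j$ of height $L$, which is determined by either endpoint of the piece. Write
$$
U_{jL}-U_{(j-1)L}=D(Q_j)+\xi_j-\zeta_j ,
$$
where $\xi_j$ is $U_{jL}$ minus the mean of $u$ on the top of $Q_j$, and $\zeta_j$ is $U_{(j-1)L}$ minus the mean on the bottom. Both are at most $2KL$ in absolute value.

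Given $\gamma_0,\dots,\gamma_{(j-1)L}$, the vertex $\gamma_{jL}$ is uniform on the top of $Q_j$. So the $\xi_j$ are martingale differences. So are the $\zeta_j$, taken in reverse order. By (M1), the largest absolute value of a sum of consecutive terms $\xi_j-\zeta_j$ has expectation $O(L\sqrt{H/L})=o(H)$. Finally, $|D(Q_j)|\le(\sigma+o(1))L$, and rounding $s,t$ down to multiples of $L$ costs $O(L)$. ∎

**Lemma 3.** $\sigma\le\kappa$.

*Proof.* Composing $f$ with the reflection if necessary, choose a sequence of boxes $Q$ with $H\to\infty$ and $D(Q)=\sigma H+o(H)$. We work along this sequence.

By Lemma 2, $U_H-U_0\lesssim\sigma H$. The left side has mean $D(Q)$, so $U_H-U_0\approx\sigma H$. Averaging over $\gamma_H$, which is independent of $\gamma_0$, gives $U_0\approx c$ for a constant $c=c(Q)$. Lemma 2 also gives
$$
U_H-\sigma(H-t)\lesssim U_t\lesssim U_0+\sigma t ,
$$
so $U_t\approx c+\sigma t$, uniformly in $t$. Since $\gamma_t$ is uniform on its level, we have on $Q$
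$$
u=\sigma h+\text{constant}+\rho,\qquad\text{where the mean of }|\rho|\text{ on }Q\text{ is }o(H). \tag{1}
$$

We test (1) on an upward walk in the target. Let $p$ be uniform among the vertices of $Q$ whose heights lie in the middle third. Let $\eta$ be the upward walk in $X_n$ from $f(p)$, run for $L=\lfloor H/(3K)\rfloor$ steps. Put $p_t=f^{-1}(\eta_t)$. Then $d(p,p_t)\le H/3$, so $p_t\in Q$.

A step of the upward walk does not increase the largest point mass of a distribution, since each new mass is an average of $n$ old ones. Hence $\mathbb P(p_t=q)=O(1/|Q|)$ for every $q$, and so $\rho(p_t)\approx0$ uniformly in $t$. The sequence $\rho(p_t)$ has bounded increments. Sampling it at multiples of $\lceil\varepsilon H\rceil$, with $\varepsilon$ arbitrarily small, gives $\max_t|\rho(p_t)|\approx0$.

Now $u(p_t)=u(p)+t$, so (1) yields
$$
L\approx\sigma\Big(\max_t h(p_t)-\min_t h(p_t)\Big)\gtrsim\sigma L/\kappa .
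$$
The last step is Lemma 1 for $f^{-1}$, applied conditionally on $p$ with $\alpha=\beta=\eta$. Thus $\sigma\le\kappa$. ∎

### The direction of $u$

**Lemma 4.** *After composing $f$ with the reflection if necessary, a random crossing of any box of height $H$ satisfies $\min_\gamma u\approx U_0$ and $\max_\gamma u\approx U_H$.*

*Proof.* Let $U$ attain its minimum at time $s$ and its maximum at time $t$. Lemma 1 (conditionally on $\gamma_0$, with $\alpha=\beta=\gamma$) and Lemmas 2 and 3 give
$$
\kappa H\lesssim U_t-U_s\lesssim\kappa|t-s| .
$$
So $|t-s|\approx H$. The overshoot $\delta(\gamma)=(U_t-U_s)-|U_H-U_0|$ lies between $0$ and $K(H-|t-s|)$. Therefore
$$
\delta(\gamma)\approx0\qquad\text{and}\qquad|U_H-U_0|\gtrsim\kappa H. \tag{2}
$$
Call a crossing *rising* if $U_H>U_0$, and *falling* otherwise. By (2), it suffices to show that one of these two types, the same for all boxes, has probability $1-o(1)$.

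*One box.* Choose bottom vertices $v,v'$ and top vertices $p,p'$ uniformly and independently. If $[v,p]$ is falling and $[v',p]$ is rising, then comparing both extrema with $u(p)$ gives
$$
\max_{[v',p]}u-\min_{[v,p]}u\le\delta([v',p])+\delta([v,p]).
$$
The right side is $\approx0$. The left side is $\gtrsim\kappa H$, by Lemma 1 conditionally on $v,v'$. So this event has probability $o(1)$.

Thus $[v,p]$ and $[v',p]$ have the same type with probability $1-o(1)$. Exchanging top and bottom, so do $[v',p]$ and $[v',p']$. The independent crossings $[v,p]$ and $[v',p']$ therefore have the same type with probability $1-o(1)$. Hence one type has probability $1-o(1)$. Call it the type of the box.

*All boxes.* Let $Q\subset Q'$ have heights $H$ and $H+1$. With probability $1/m$, a random crossing of $Q'$ contains a crossing of $Q$, and that crossing is then uniform. By (2), the one extra step changes the type with probability $o(1)$. So $Q$ and $Q'$ have the same type once $H$ is large. Any two boxes can be enlarged, one level at a time, to a common box. Hence all sufficiently high boxes have the same type. ∎

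From now on $f$ is normalized as in Lemma 4. Let $p$ be uniform on the top of a box of height $H$, and let $\alpha$ be any random path to $p$ from any fixed vertex. Apply Lemma 1, taking for $\beta$ the crossing to $p$ from an independent uniform bottom vertex, and conditioning on that vertex. Since $\max_\beta u\approx u(p)$, we obtain
$$
u(p)-\min_\alpha u\gtrsim\kappa H. \tag{3}
$$

### Bounded error

**Lemma 5.** *There is a constant $R$ such that, for every vertex $v$, the infinite upward walk $\gamma$ from $v$ satisfies $\inf_t u(\gamma_t)\ge u(v)-R$ with probability at least $3/4$.*

*Proof.* Put $M_t=\min_{s\le t}u(\gamma_s)$. By (3), $u(\gamma_H)-M_H\gtrsim\kappa H$. In particular
$$
\mathbb P(M_H<M_{H-1})\le\mathbb P\big(u(\gamma_H)=M_H\big)=o(1).
$$
Each decrease of $M$ is at most $K$, so summing over time gives $\mathbb EM_H\ge u(v)-o(H)$. Hence $\Delta=u(\gamma_H)-u(v)$ has mean at least $\kappa H-o(H)$.

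Fix $H$ such that $\mathbb E\Delta\ge1$ for every $v$, and put $\theta=(KH)^{-2}$. Since $|\Delta|\le KH$ and $e^{-x}\le1-x+x^2$ for $|x|\le1$,
$$
\mathbb Ee^{-\theta\Delta}\le1-\theta+\theta^2(KH)^2=1 .
$$
So $e^{-\theta(u(\gamma_{jH})-u(v))}$, $j\ge0$, is a supermartingale. By (M2) it stays below $4$ with probability at least $3/4$. Take $R=\theta^{-1}\log4+KH$. ∎

**Proof of Theorem B.** We first show that $u$ varies by a uniformly bounded amount on each level of $X_m$. Fix $H$ so large that, in the setting of (3), always
$$
\mathbb P\big(\min_\alpha u\ge u(p)-R\big)<1/2. \tag{4}
$$

Let $v,w$ have the same height $t$ and agree on the lamps $i<t$. Run upward walks from $v$ and $w$, writing the same random colours in both. The walks eventually merge, since $v$ and $w$ differ in finitely many lamps. Let $p$ be the position of the walk from $v$ after $H$ steps. Let $\alpha$ follow the walk from $w$ until a time at least $H$ by which the walks have merged, and then follow the other walk backwards to $p$.

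Suppose $u(w)\ge u(v)+KH$. Then $u(w)\ge u(p)$. Lemma 5, applied at $w$ and at $p$, shows that $\min_\alpha u\ge u(p)-R$ with probability at least $1/2$. This contradicts (4). By symmetry, $|u(v)-u(w)|<KH$.

Composing $f$ with reflections on both sides preserves the conclusion of Lemma 4. So a uniform bound also holds when $v,w$ have height $t$ and agree on the lamps $i\ge t$. Any two vertices of height $t$ are related by one move of each kind. Therefore
$$
u=\varphi\circ h+O(1)\qquad\text{for some }\varphi:\mathbb Z\to\mathbb Z .
$$

It remains to identify $\varphi$. By Lemma 5, $\varphi(t)\ge\varphi(s)-O(1)$ whenever $s\le t$. So, for a constant $C$, the map $f$ sends each box over $[s,t]$ into a single box over $[\varphi(s)-C,\varphi(t)+C]$. It sends the top into a bounded number of levels of that box. Counting vertices gives $m^{t-s}=O(n^{\varphi(t)-\varphi(s)})$, that is,
$$
\varphi(t)-\varphi(s)\ge\kappa(t-s)-O(1)\qquad(s\le t). \tag{5}
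$$
In particular $|h(f(p))-h(f(q))|\ge\kappa|h(p)-h(q)|-O(1)$ for all $p,q$. This inequality is unaffected by reflections, so it holds for every bilipschitz bijection. Applied to $f^{-1}$, with $1/\kappa$ in place of $\kappa$, it gives $|\varphi(t)-\varphi(s)|\le\kappa|t-s|+O(1)$. Together with (5), this shows that $\varphi(t)=\kappa t+O(1)$. ∎

This completes the proof of Theorem A.

**Remark.** Section 3 proves Theorem B for every quasi-isometry $f:X_m\to X_n$, with the following changes. Replace $f^{-1}$ by a quasi-inverse. Both maps are Lipschitz and have fibres of bounded size, so the counts in Lemma 1 and before (5), and the point masses in Lemma 3, change by constant factors. In Lemma 3 take $L=\lfloor H/(4K)\rfloor$ and use $u(p_t)=u(p)+t+O(1)$. Bijectivity is essential only in §2.
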